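\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Continuity of Zero-Hitting Times of Bessel Processes:\\ A Short Proof by Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beliaev, Margarint and Shekhar proved that, when one Brownian motion drives all Bessel processes of dimension $\delta\le 0$, the time needed to reach $0$ is almost surely a jointly continuous function of the starting point and of $\delta$. We give a short proof of this theorem. A two-dimensional Bessel process, run backwards from a rational time, serves as a barrier for all starting points and dimensions at once. The key probabilistic fact is that planar Brownian motion does not return to its starting point.
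\end{abstract}

\noindent{\em Keywords:} Bessel Processes, Hitting Times, Time Reversal, Loewner Equation.

\noindent{\em AMS 2020 Subject Classification:} 60H10, 60J65, 60J67.

\section{Introduction}\label{intro}

This article concerns the way the lifetime of a Bessel process depends on its parameters when the noise is kept fixed. Let $B$ be a standard Brownian motion. For $x\neq 0$ and $\delta\in\mathbb{R}$, let $Z=Z^{x,\delta}$ solve
\begin{equation}\label{bessel}
Z_t=x+B_t+\frac{\delta-1}{2}\int_0^t\frac{ds}{Z_s}
\end{equation}
until the time $\zeta_\delta^x$ at which it first reaches zero, and put $\zeta_\delta^0=0$. We give a new proof of the following result of Beliaev, Margarint and Shekhar \cite[Theorem 1.1]{BMS}.

\begin{theorem}\label{main}
With probability one, $(x,\delta)\mapsto\zeta_\delta^x$ is finite and jointly continuous on $\mathbb{R}\times(-\infty,0]$.
\end{theorem}

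\begin{remark}
The proof explains the condition $\delta\le0$. Reversing time in \eqref{bessel} changes the sign of the drift, and so turns the dimension $\delta$ into $2-\delta$. A Bessel process of dimension $2-\delta$ avoids zero exactly when $\delta\le 0$.
\end{remark}

The theorem comes from the study of Schramm--Loewner evolutions. For $\delta=1-4/\kappa$, the process $\sqrt{\kappa}Z$ follows a real point under the backward SLE$_\kappa$ flow, and two points are welded if they reach zero together. In \cite{BMS} this leads to the continuity of the welding homeomorphism in $\kappa\in[0,4]$. We do not revisit that application.

The proof in \cite{BMS} develops an argument of Shekhar and Margarint \cite[Proposition 4.1]{SM} for a fixed $\delta<0$. A process of dimension zero is restarted from a small height each time it dies. The restart times form a random walk with Inverse-Gamma steps of infinite mean. A weak law with normalization $n\log n$, obtained from the asymptotics of the Bessel function $K_1$, is combined with a Borel--Cantelli argument to control all starting times at once. The one-sided limits in $x$ and in $\delta$ are then treated in turn and joined by Dini's theorem. Later, Margarint and Mesikepp \cite[Section 3]{MM} proved deterministic continuity results for Loewner drivers that generate simple curves. To apply these to Brownian motion one needs the theorem of Rohde and Schramm \cite{RS} that the SLE$_\kappa$ trace exists and is simple, which is proved there for each fixed $\kappa\le4$.

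Our proof needs neither the random walk nor the SLE trace. We show that the sets of parameters $\{\zeta>q\}$ and $\{\zeta<q\}$ are open for each rational $q>0$. For the first set this is a general property of ordinary differential equations (ODEs). For the second, time reversal provides a trajectory of dimension zero which dies exactly at time $q$. A trajectory of any dimension $\delta\le0$ dies before $q$ if and only if it is at some time strictly below this one, and that is an open condition.

The ingredients have a history. Running the Loewner equation in the opposite direction, to find the point absorbed at a prescribed time, is an idea of Lind \cite[Lemma 3]{Lind}. Schlei\ss inger \cite[Section 2]{Sch} states it as a general criterion for a hull to be welded. That two trajectories of the same dimension move apart is used in \cite{Sch} and \cite{MM}. That the Bessel process of dimension $2-\delta=1+4/\kappa\ge2$ avoids zero underlies the proof of simplicity in \cite{RS}, and is used for many $\kappa$ at once in \cite{FTY}. Duality of flows under time reversal is also well known; see \cite{ATY} for flows on a half-line and \cite{AHS} for squared Bessel flows driven by white noise. What we add is the observation that countably many reversed trajectories of a single dimension give the whole of Theorem \ref{main}, through the identity \eqref{open} below.

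Section \ref{prelim} states the two textbook facts that we use, and Section \ref{technical} contains a comparison lemma. In Section \ref{main-proof} we deduce Theorem \ref{main} from Proposition \ref{barriers}, which is proved in Section \ref{prop-proof}.

\section{Preliminaries}\label{prelim}

Equation \eqref{bessel} is solved path by path, for all parameters at once. Fix a continuous path $B$ with $B_0=0$, and let $x>0$ and $\delta\le0$. Then $V=Z-B$ solves the ODE
\[
V_t'=\frac{\delta-1}{2(V_t+B_t)},\qquad V_0=x,
\]
in the region $\{(t,v):v+B_t>0\}$. There the right-hand side is continuous in $(t,v,\delta)$ and locally Lipschitz in $v$, so there is a unique maximal solution. If its lifetime is finite, then $V$ is decreasing and bounded below, so $Z$ has a limit at that time. By maximality the limit is $0$. Thus the lifetime is $\zeta_\delta^x\in(0,\infty]$, and when it is finite we extend $Z$ continuously to it by the value $0$.

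The standard theorem on dependence of maximal solutions on initial values and parameters \cite[Chapter V, Theorem 2.1]{Hartman} reads as follows in this case. We write $E=(0,\infty)\times(-\infty,0]$.

\begin{lemma}\label{ode}
For every $s\ge0$, the set $\{(x,\delta)\in E:\zeta_\delta^x>s\}$ is open in $E$, and $(x,\delta)\mapsto Z_s^{x,\delta}$ is continuous on it.
\end{lemma}

We also recall the two-dimensional Bessel process started from $0$. Given a standard Brownian motion $\beta$, the equation $X_u=2\int_0^u\sqrt{X_v}\,d\beta_v+2u$ has a unique strong solution. It has the law of $|W|^2$, where $W$ is a planar Brownian motion started at the origin \cite[Chapter XI, \S1]{RY}. Almost surely $W_u\ne0$ for all $u>0$ \cite[Chapter V, \S2]{RY}. Hence It\^o's formula applies to $R=\sqrt X$ at positive times, and gives $dR_u=d\beta_u+du/(2R_u)$. We record this as a lemma.

\begin{lemma}\label{bes2}
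Let $\beta$ be a standard Brownian motion on $[0,q]$. On the same probability space there is a continuous process $R$, distributed as $|W|$ on $[0,q]$, such that almost surely $R_0=0$ and
\[
R_u>0,\qquad \frac{d}{du}(R_u-\beta_u)=\frac1{2R_u}\qquad\text{for all }u\in(0,q].
\]
\end{lemma}

\section{A Technical Lemma}\label{technical}

In this section the path $B$ is fixed. Given $q>0$, a \emph{barrier ending at $q$} is a continuous function $Y$ on $[0,q]$ such that $Y_q=0$ and
\begin{equation}\label{barrier}
Y_t>0,\qquad \frac{d}{dt}(Y_t-B_t)=-\frac1{2Y_t}\qquad\text{for all }t\in[0,q).
\end{equation}
In other words, $Y$ solves \eqref{bessel} with $\delta=0$ and first reaches zero at time $q$.

\begin{lemma}\label{compare}
Let $Y$ be a barrier ending at $q$, and let $(x,\delta)\in E$. Then $\zeta_\delta^x<q$ if and only if $Z_s^{x,\delta}<Y_s$ for some $s$ with $0\le s<\min(\zeta_\delta^x,q)$.
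\end{lemma}

\begin{proof}
Write $Z=Z^{x,\delta}$, $\zeta=\zeta_\delta^x$ and $\tau=\min(\zeta,q)$. If $\zeta<q$, then $Z_\zeta=0<Y_\zeta$, so $Z_s<Y_s$ for $s$ slightly smaller than $\zeta$.

Conversely, suppose that $D=Y-Z$ is positive at some $s<\tau$. The function $D$ is continuous on $[0,\tau]$. The path $B$ cancels in the difference, so $D$ is differentiable on $[0,\tau)$, and since $\delta\le0$,
\[
D'=\frac{1-\delta}{2Z}-\frac1{2Y}\ \ge\ \frac{1}{2Z}-\frac1{2Y}=\frac{D}{2YZ}.
\]
Thus $D$ increases as long as it is positive, and so $D_\tau\ge D_s>0$. It follows that $Y_\tau>Z_\tau\ge0$. As $Y_q=0$, we get $\tau<q$, that is, $\zeta<q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-proof}

The barriers are supplied by the following proposition, which we prove in Section \ref{prop-proof}.

\begin{proposition}\label{barriers}
Almost surely there are barriers $Y^q$ ending at $q$, one for each rational $q>0$, such that $\sup_q Y_0^q=\infty$.
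\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a path $B$ for which such barriers exist. Below, $q$ ranges over the positive rationals. Lemma \ref{compare} with $s=0$, together with $\zeta_\delta^0=0$, shows that
\[
\zeta_\delta^x<q\qquad\text{whenever }0\le x<Y_0^q\text{ and }\delta\le0.
\]
Since $\sup_qY_0^q=\infty$, the function $\zeta$ is finite on $[0,\infty)\times(-\infty,0]$. Since $Y_0^q>0$ for arbitrarily small $q$, its restriction to this set is continuous at every point $(0,\delta)$.

We turn to $E$. The set $\{(x,\delta)\in E:\zeta_\delta^x>q\}$ is open in $E$ by Lemma \ref{ode}. By Lemma \ref{compare},
\begin{equation}\label{open}
\{(x,\delta)\in E:\zeta_\delta^x<q\}=\bigcup_{0\le s<q}\bigl\{(x,\delta)\in E:\ \zeta_\delta^x>s,\ Z_s^{x,\delta}<Y_s^q\bigr\},
\end{equation}
and each set in this union is open in $E$, again by Lemma \ref{ode}. As this holds for every $q$, the function $\zeta$ is continuous on $E$, and hence on $[0,\infty)\times(-\infty,0]$.

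Finally, \eqref{bessel} is unchanged when $(x,B,Z)$ is replaced by $(-x,-B,-Z)$. Applying the above to the Brownian motion $-B$, we see that $\zeta$ is almost surely finite and continuous on $(-\infty,0]\times(-\infty,0]$ as well. These two closed sets cover $\mathbb{R}\times(-\infty,0]$, which proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{barriers}}\label{prop-proof}

\begin{proof}[Proof of Proposition \ref{barriers}]
Fix a rational $q>0$. The process $\beta_u=B_{q-u}-B_q$ is a standard Brownian motion on $[0,q]$. Let $R$ be given by Lemma \ref{bes2}, and set
\[
Y_t^q=R_{q-t},\qquad 0\le t\le q.
\]
Almost surely $Y^q$ is continuous, vanishes at $q$ and is positive on $[0,q)$. Moreover
\[
Y_t^q-B_t=(R_{q-t}-\beta_{q-t})-B_q,
\]
and the derivative of the right-hand side at $t\in[0,q)$ is $-1/(2R_{q-t})=-1/(2Y_t^q)$. So $Y^q$ is a barrier ending at $q$. The rationals being countable, this holds almost surely for all $q$ together.

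The variable $Y_0^q=R_q$ has the law of $\sqrt q\,|W_1|$. Hence, for every integer $M\ge1$,
\[
\mathbb{P}\Bigl[\sup_qY_0^q\le M\Bigr]\le\inf_q\,\mathbb{P}\bigl[|W_1|\le M/\sqrt q\,\bigr]=0.\qedhere
\]
\end{proof}

\begin{remark}
The barrier $Y^q$ is not adapted to the filtration of $B$. This does no harm: It\^o's formula is used only in the filtration of $\beta$, and the comparison with $Z$ in Lemma \ref{compare} is deterministic.
\end{remark}

\end{document}
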